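\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BW}{\mathbb W}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CG}{\mathcal G}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\RS}{\mathrm S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sg}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
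\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shalika models for $p$-adic general linear groups]
{Shalika models for $p$-adic general linear groups: commuting varieties and divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Shalika models of irreducible Iwahori-spherical representations of a $p$-adic group $\GL_{2n}(F)$, without assuming that they are generic or unitary. We show that every irreducible component of a symplectic commuting variety in the dual Lie algebra gives an irreducible representation with a Shalika model. We also construct a two-parameter linear family of multisegments in which a Shalika model exists exactly when $k+2$ does not divide $b+1$. Hence, in contrast with the unipotent case over a finite field, no finite system of linear inequalities and congruences classifies the representations with a Shalika model, even when the exponents are bounded. The same holds for linear periods.
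\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$, and let $\nu$ be its normalized absolute value. Let $G=\GL_{2n}(F)$, and let $I\subset G$ be the Iwahori subgroup of integral matrices that are upper triangular and invertible modulo $\varpi$.

Let $v_1,\dots,v_{2n}$ be the standard basis of $F^{2n}$. Put $\bar t=2n+1-t$ and
\[
V'=\mathrm{span}\{v_1,\dots,v_n\},\qquad V''=\mathrm{span}\{v_{n+1},\dots,v_{2n}\}.
\]
Let $y$ be the endomorphism that kills $V''$ and sends $v_t$ to $v_{\bar t}$ for $t\le n$. Its centralizer in $G$ is the Shalika subgroup $\RS=\mathrm D\ltimes \mathrm U$. Here $\mathrm D$ is a diagonal copy of $\GL_n(F)$ in $\GL(V')\times\GL(V'')$, and $\mathrm U=1+\Hom(V',V'')$. Choose a character $\psi$ of $F$ that is trivial on $\varpi\mathcal O$ but not on $\mathcal O$, and set
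\[
\psi_\RS\bigl(g(1+X)\bigr)=\psi\Bigl(\sum_{t\le n}X_{\bar t,t}\Bigr),\qquad g\in \mathrm D,\quad 1+X\in \mathrm U .
\]

\begin{defn}
An irreducible smooth complex representation $\pi$ of $G$ has a Shalika model if $\Hom_\RS(\pi,\psi_\RS)\neq0$.
\end{defn}

These models go back to Jacquet and Shalika \cite{JS}, and their uniqueness is due to Jacquet and Rallis \cite{JR}. Sakellaridis \cite{Sa} computed the unramified Shalika functions, and Matringe \cite{Ma} classified the generic representations with a Shalika model. Yang \cite{Ya} treated unitary representations for the closely related linear periods, and some non-generic examples appear in \cite{HV}. For unramified representations of Arthur type, Boisseau \cite{Bo} relates distinction to the dual variety of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}.

Over a finite field, Shi and Wang \cite{SW} have determined all irreducible representations with a Shalika model. For a unipotent representation their answer is a parity condition: every part of the partition occurs an even number of times. We consider the $p$-adic counterpart of the unipotent case, namely arbitrary irreducible representations with an $I$-fixed vector. We prove a general existence theorem, and we show that an answer of the finite field kind is impossible.

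\subsection{Main results}
Irreducible Iwahori-spherical representations $\pi(s,N)$ of $G$ are parametrized by conjugacy classes of pairs $(s,N)$, with $s\in\GL_{2n}(\BC)$ semisimple and $sNs^{-1}=q^{-1}N$ \cite{Ze,KL}. A Jordan block of $N$ on which $s$ has eigenvalues $q^a,q^{a+1},\dots,q^b$ is called a segment $[a,b]$. It corresponds to the twisted Steinberg representation with cuspidal support $\nu^a,\dots,\nu^b$, and $\pi(s,N)$ is the Langlands quotient attached to these representations. We also write $\pi(\fm)$, where the multisegment $\fm$ is the formal sum of the segments. Duality is given by $[a,b]^\vee=[-b,-a]$.

Write $\mathfrak{gl}_{2n}(\BC)=\fsp\oplus\fsp^\perp$, where the two summands consist of the skew-adjoint and the self-adjoint operators for a symplectic form.

\begin{defn}\label{def-Z}
For semisimple $s\in\Sp_{2n}(\BC)$, set
\[
\CZ_s=\{(N,N')\in\fsp\times\fsp^\perp:\ sNs^{-1}=q^{-1}N,\ \ sN's^{-1}=qN',\ \ [N,N']=0\}.
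\]
For $(N,0)\in\CZ_s$, let $\CZ(N)\subset\CZ_s$ consist of the pairs whose first entry is conjugate to $N$ under the centralizer of $s$ in $\Sp_{2n}(\BC)$.
\end{defn}

The sets $\CZ(N)$ are vector bundles over orbits. They form a finite partition of $\CZ_s$ into smooth irreducible pieces, whose dimensions vary.

\begin{thm}\label{main1}
If the closure of $\CZ(N)$ is an irreducible component of $\CZ_s$, then $\pi(s,N)$ has a Shalika model.
\end{thm}

The hypothesis involves no sheaves and no Kazhdan--Lusztig polynomials. It cannot be dropped, as the trivial representation of $\GL_2(F)$ shows. Note that $\fsp^\perp$ is the fibre of $T^*(\GL_{2n}/\Sp_{2n})$, the dual of the Shalika model in \cite{BZSV}. Here are two cases in which the hypothesis holds.

\begin{cor}\label{cor-main1}
\begin{enumerate}
\item Let $(N,N')\in\CZ_s$. Suppose that $(N,N')$ lies on only one irreducible component of the variety defined by the same equations in $\mathfrak{gl}_{2n}\times\mathfrak{gl}_{2n}$. Then $\pi(s,N)$ has a Shalika model.
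\item Let $\fm$ be a self-dual multisegment with integer endpoints, none of whose segments is self-dual. Then $\pi(\fm)$ has a Shalika model.
\end{enumerate}
\end{cor}

We turn to obstructions. Call a multisegment $\fa$ \emph{negative} if all its endpoints lie in $\{-\frac12,-\frac32,\dots\}$. The torus coordinate at the first occurrence of the exponent $-\frac12$ defines a nilpotent operator $\xi$ on the simple Hecke module of $\fa$ (Definition \ref{def-xi}).

\begin{thm}\label{main2}
Let $\fa$ be negative. If $\pi(\fa+\fa^\vee)$ has a Shalika model and $-\frac12$ occurs in $\fa$, then every Jordan block of $\xi$ has even size. The converse holds if $-\frac12$ occurs exactly twice.
\end{thm}

For $1\le i\le j\le 6$, abbreviate $\sg{ij}=[i-\frac{13}2,\,j-\frac{13}2]$, and put
\begin{align*}
\fa_0&=\sg{12}+\sg{23}+\sg{33}+\sg{44},\\
\fa_1&=2\sg{12}+\sg{23}+\sg{24}+\sg{33}+\sg{35}+\sg{44}+\sg{46},\\
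\fd&=\sg{12}+\sg{24}+\sg{33}+\sg{45}.
\end{align*}

\begin{thm}\label{main3}
For integers $k,b\geq0$, let $\fa=k\fa_0+2\fa_1+b\,\fd$. Then
\[
\pi(\fa+\fa^\vee)\text{ has a Shalika model}\quad\Longleftrightarrow\quad k+2\ \nmid\ b+1 .
\]
\end{thm}

A subset of $\BZ_{\ge0}^d$ is \emph{semilinear} if it is defined by a finite Boolean combination of linear inequalities and congruences with integer coefficients. This covers every test that uses a bounded number of additions, subtractions, maxima, minima and parity checks. Multisegments supported in $\{-\frac{11}2,-\frac92,\dots,\frac{11}2\}$ are the points of $\BZ_{\geq0}^{78}$.

\begin{cor}\label{cor-main3}
The set $\Sigma$ of those $\fm\in\BZ_{\ge0}^{78}$ for which $\pi(\fm)$ has a Shalika model is not semilinear, and the first-order theory of $(\BZ_{\geq0},+,\Sigma)$ is undecidable. If $\omega$ is the nontrivial unramified quadratic character, then $\Sigma$ is also the set of $\fm$ for which $\pi(\fm)\otimes\omega$ has a nonzero $\GL_n(F)\times\GL_n(F)$-invariant functional.
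\end{cor}

\begin{rmk}
We do not prove the converse of Theorem \ref{main1}, and we do not know whether it holds. Theorem \ref{main1} is proved only for the Iwahori block.
\end{rmk}

\subsection{Methods and organization of this paper}
Section \ref{sec-prelim} carries the double coset analysis of \cite[Section 2]{SW} over to the affine flag variety. It shows that the Iwahori-fixed part of the Shalika module is cyclic, and gives relations satisfied by a generator.

Section \ref{sec-geo} proves Theorem \ref{main1}. We match the generator with the fundamental classes of varieties of isotropic flags, and then microlocalize along $\fsp$. At a general point of a component of $\CZ_s$, perversity bounds the cohomological degrees from below. A fundamental class attains the bound, and this produces a simple quotient. The interpretation of functional equation factors as Euler classes follows an idea of Reeder \cite{Ree}, which is also used in \cite{Bo}.

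Section \ref{sec-comp} proves Theorem \ref{main2} by a computation with intertwiners, and applies it to irreducible products. Section \ref{sec-family} factorizes the representations of Theorem \ref{main3} by means of the monoidal categorification theorem of \cite{KKKO}. The factorization performs the Euclidean division of $b$ by $k+2$. The multisegment $\fd$ is that of Leclerc's imaginary representation \cite{Le}.

\subsection{Convention}
Varieties on the dual side are complex, and cohomology has complex coefficients. The symplectic form on $\BC^{2n}$ pairs the coordinates $t$ and $\bar t$. We write $\check T$ for the diagonal torus, with coordinates $X_t$, and $\BW=S_{2n}$ for its Weyl group, with simple reflections $\sigma_t$ and simple roots $\alpha_t$, so that $e^{\alpha_t}=X_t/X_{t+1}$. The diagonal torus of $\Sp_{2n}(\BC)$ is $\check T_0=\{X_tX_{\bar t}=1\}$. Its Weyl group $\BW_0$ is generated by $\sigma_n$ and the elements $\tau_t=\sigma_t\sigma_{2n-t}$ for $t<n$. The nonzero weights of $\check T_0$ on $\fsp^\perp$ are the short roots of $\Sp_{2n}$, each with multiplicity one.

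\section{Preliminaries: double cosets and the Hecke module}\label{sec-prelim}

\subsection{The double coset space $\RS\backslash G/I$}
Define $v_a$ for all $a\in\BZ$ by $v_{a-2n}=\varpi v_a$. Let $\wt\BW\subset G$ be the group of elements permuting the $v_a$. It is generated by the simple affine reflections and the shift $v_a\mapsto v_{a+1}$, which normalizes $I$. Let $E_{a,b}$ send $v_b$ to $v_a$ and kill $v_c$ for $c\not\equiv b \pmod{2n}$. For $a\not\equiv b$, we have $1+\mathcal OE_{a,b}\subset I$ if and only if $a<b$.

\begin{defn}
For $w\in\wt\BW$, call $a\in \BZ$ an opener if $w^{-1}yw\,v_a\ne0$, and a closer otherwise. Let $\jmath=\jmath_w$ be the periodic fixed-point-free involution of $\BZ$ such that $w^{-1}yw\,v_a=v_{\jmath(a)}$ for every opener $a$. We call $w$ admissible if $\jmath(a)>a$ for every opener $a$.
\end{defn}

\begin{lem}\label{lem-cosets}
\begin{itemize}
\item[(i)] We have $G=\RS\wt\BW I$.
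\item[(ii)] If $w$ is not admissible, then $\psi_\RS$ is nontrivial on $\RS\cap wIw^{-1}$. If $w$ is admissible, then $\RS wI$ depends only on $\jmath_w$.
\item[(iii)] Let $w$ be admissible, and let $\sigma$ be the simple affine reflection exchanging $a$ and $a+1$, where $\jmath_w(a)\neq a+1$. Put $P_\sigma=I\cup I\sigma I$. Then $w\sigma$ is admissible. Moreover, some subgroup of $P_\sigma\cap w^{-1}(\ker\psi_\RS)w$ fixes one of the points $I,\sigma I$ of $P_\sigma/I$ and is transitive on the other $q$ points.
\end{itemize}
\end{lem}
\begin{proof}
(i) Put $\mathrm L=\GL(V')\times\GL(V'')$, so that $G=\mathrm{UL}\wt\BW I$. For $w\in\wt\BW$, the group $\mathrm L\cap wIw^{-1}$ is a product of two Iwahori subgroups from the standard apartment. The Bruhat decomposition of $\GL_n(F)$ therefore gives $\mathrm L=\mathrm D(\wt\BW\cap \mathrm L)(\mathrm L\cap wIw^{-1})$.

(ii) If $a$ is an opener with $\jmath(a)<a$, use the subgroup $1+\mathcal OE_{\jmath(a),a}$ of $I$. If $w$ is admissible, then $\jmath_w$ determines $w^{-1}yw$, hence $\RS w$.

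(iii) Exchanging two adjacent indices that are not partners does not reverse any pair, so $w\sigma$ is admissible. It remains to find a subgroup that maps onto one of the two root groups in the reductive quotient of $P_\sigma$.

Suppose that $a,a+1$ are both openers or both closers, with partners $b,b'$. The groups
\[
1+\mathcal O(E_{a,a+1}+E_{b,b'}),\qquad 1+\mathcal O(E_{a+1,a}+E_{b',b})
\]
lie in $w^{-1}\mathrm Dw$. Take the first if $b<b'$ and the second otherwise.

Suppose instead that $\{a,a+1\}=\{o,c\}$ with $o$ an opener and $c$ a closer. Take $1+\mathcal OE_{c,o}\subset w^{-1}\mathrm Uw$. The character is trivial on it if $c\not\equiv\jmath(o)$. Otherwise $\jmath(o)=c+2nk$ with $k\neq0$, and admissibility forces $k>0$. The character is then $x\mapsto\psi(\varpi^kx)$, which is again trivial.
\end{proof}

\subsection{The Hecke module}
Let $\CH=\CH_{2n}$ be the Iwahori--Hecke algebra, with $\mathrm{vol}(I)=1$. It is generated by $T_t=1_{I\sigma_tI}$ and by $\BC[\check T]$, where $X^\lambda=q^{-\langle\lambda,\rho\rangle}1_{I\varpi^\lambda I}$ for $\lambda_1\ge\dots\ge\lambda_{2n}$ and $\rho$ is the half sum of positive roots. The antispherical representation embeds $\CH$ in $\BC(\check T)\rtimes\BW$ by
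\begin{equation}\label{eq-T}
T_t+1=c(\alpha_t)(1-\sigma_t),\qquad c(\alpha)=\frac{qe^\alpha-1}{e^\alpha-1}.
\end{equation}

Let $L(s,N)=L(\fm)$ be the simple module $(\pi(s,N)^\vee)^I$. For a single segment $[a,b]$ it is the character $T_t\mapsto-1$, $(X_t)\mapsto(q^a,\dots,q^b)$. Put $\CM=(\text{c-Ind}_\RS^G\psi_\RS^{-1})^I$. The group $\RS$ is unimodular, and the Iwahori block is equivalent to the category of $\CH$-modules. Hence
\begin{equation}\label{eq-frob}
\Hom_\RS(\pi(s,N),\psi_\RS)=\Hom_\CH(\CM,L(s,N)).
\end{equation}
Since $\psi_\RS$ is trivial on $\RS\cap I$, there is a function $m\in\CM$ supported on $\RS I$ with $m(1)=1$.

\begin{prop}\label{pro-module}
The vector $m$ generates $\CM$ and satisfies
\begin{equation}\label{eq-rel}
T_nm=-m,\qquad T_tm=T_{2n-t}m\quad(t<n),\qquad X_tX_{\bar t}\,m=m.
\end{equation}
The resulting map $\BC[\check T_0]\to\CM$, $f\mapsto fm$, is injective.
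\end{prop}
\begin{proof}
Let $w,\sigma$ be as in Lemma \ref{lem-cosets} (iii), with $\RS wI\neq\RS w\sigma I$. Suppose that $\CH m$ contains a nonzero function $f$ supported on $\RS wI$. Then $1_{P_\sigma}f$ is supported on $\RS wI\cup\RS w\sigma I$, and its value at $w\sigma$ is $f(w)$ or $qf(w)$. So $\CH m$ contains a nonzero function supported on $\RS w\sigma I$. The analogous statement for the shift is clear. The reflections excluded in (iii) fix $\jmath_w$, and $\wt\BW$ is transitive on periodic fixed-point-free involutions. Parts (i) and (ii) of the lemma now give $\CH m=\CM$.

The function $(T_n+1)m$ is right $P_{\sigma_n}$-invariant and supported on $\RS P_{\sigma_n}$. It vanishes because $\psi_\RS$ is nontrivial on $1+\mathcal OE_{n+1,n}$. For $w=1$ and $t\neq n$, the subgroup found in Lemma \ref{lem-cosets} (iii) fixes $\sigma_tI$. Thus $(T_t+1)m$ is supported on $\RS I\cup\RS\sigma_tI$, with value $q+m(\sigma_t)$ at both $1$ and $\sigma_t$. Since $\sigma_t\sigma_{2n-t}\in \mathrm D$, the second relation follows.

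Let $\mathrm B$ be the upper triangular Borel subgroup. We have $I=(I\cap\RS)(I\cap \mathrm B)$. Indeed, the Iwahori factorization reduces this to elements of $I\cap\mathrm L$. After identifying $V''$ with $V'$ through $y$, such an element is a pair $(g_1,g_2)$, with $g_1$ upper and $g_2$ lower triangular modulo $\varpi$. Write $g_1^{-1}g_2=bb^-$ with $b$ upper and $b^-$ lower triangular over $\mathcal O$. Then $(g_1,g_2)=(g_1b,g_1b)(b^{-1},b^-)$, as required.

It follows that $I\varpi^{-\lambda}I=(I\cap\RS)\varpi^{-\lambda}I$ for dominant $\lambda$. Let $\mathrm{pr}:C_c^\infty(G/I)\to\CM$ be averaging over $\RS$ against the character, normalized by $\mathrm{pr}(1_I)=m$. Then
\[
X^\lambda m=q^{-\langle\lambda,\rho\rangle}\mathrm{pr}(1_{I\varpi^{-\lambda}I})=q^{\langle\lambda,\rho\rangle}\mathrm{pr}(1_{\varpi^{-\lambda}I}).
\]
The right side depends only on the differences $\lambda_t-\lambda_{\bar t}$, which proves the third relation. These differences are recovered from the support, as elementary divisors of $\varpi^\lambda y\varpi^{-\lambda}$. So distinct dominant monomials on $\check T_0$ give linearly independent vectors. Injectivity follows on multiplying any $f$ by a sufficiently dominant monomial.
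\end{proof}

\subsection{A rational model}
The centre $Z=\BC[\check T]^\BW$ of $\CH$ acts on $\CM$ through its quotient $Z_0=\BC[\check T_0]^{\BW_0}$. Let $K$ be the fraction field of $Z_0$. A general point of $\check T_0$ is regular in $\check T$, so
\[
\CG:=\BC[\check T]\otimes_ZK=\prod_{w\in\BW/\BW_0}\BC(w\check T_0)
\]
is a Galois $K$-algebra with group $\BW$. All $c(\alpha)$ are invertible in $\CG$. By \eqref{eq-T}, we get $\CH\otimes_ZK=\CG\rtimes\BW=\End_K(\CG)$.

Let $\kappa\in\CG$ be equal to $\prod c(\alpha)$ on $\check T_0$, the product being over the positive short roots of $\Sp_{2n}$, and equal to zero on the other components. The next lemma is an algebraic form of the functional equations of the Shalika functional; compare \cite{Sa}.

\begin{lem}\label{lem-kappa}
There is an $\CH$-linear map $\CM\to\CG$ sending $m$ to $\kappa$.
\end{lem}
\begin{proof}
By Proposition \ref{pro-module}, the module $\CM\otimes_ZK$ is nonzero, so it has $\CG$ as a quotient. The image $f$ of $m$ is nonzero and satisfies \eqref{eq-rel}. The third relation says that $f$ is supported on $\check T_0$, and the first says that $\sigma_nf=f$. The component of the second on $\sigma_t\check T_0$ gives $\tau_t(f)/f=c(-\alpha_t)/c(\alpha_t)$. The function $\kappa$ transforms in the same way. Hence $f/\kappa\in K^\times$, and we rescale.
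\end{proof}

\section{A microlocal formulation}\label{sec-geo}

Throughout this section we fix $s\in\check T_0$. Let $\check G_s$ and $\check H_s$ be its centralizers in $\GL_{2n}(\BC)$ and $\Sp_{2n}(\BC)$. Both are connected. Put
\[
E=\{N\in\mathfrak{gl}_{2n}(\BC):sNs^{-1}=q^{-1}N\},\qquad i:E^+=E\cap\fsp\hookrightarrow E .
\]
The trace form identifies $E^*$ with the $q$-eigenspace of $\mathrm{Ad}(s)$. The commuting variety in $T^*E=E\times E^*$ is the union of the conormal bundles $T_O^*E$ of the $\check G_s$-orbits $O$. Its intersection with $T^*_{E^+}E$ is $\CZ_s$.

\subsection{The completed Hecke algebra}\label{subsec-klr}
A \emph{word} is an element $u=(u_1,\dots,u_{2n})$ of $\BW s$. It is \emph{symmetric} if $u\in\check T_0$. Let $\wt E_u$ be the variety of pairs $(N,F_\bullet)$, where $N\in E$ and $F_\bullet$ is an $s$-stable complete flag such that $NF_t\subset F_{t-1}$ and $s$ acts by $u_t$ on $F_t/F_{t-1}$. Let $\mathscr L_u$ be the direct image on $E$ of the constant sheaf of $\wt E_u$. By the decomposition theorem,
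\[
\mathscr L:=\bigoplus_u\mathscr L_u=\bigoplus_OL_O\otimes\IC_O
\]
for graded vector spaces $L_O$. Put $A=\Ext^\bullet_{\check G_s}(\mathscr L,\mathscr L)$.

By \cite{VV}, the algebra $A$ acts faithfully on $H^\bullet_{\check G_s}(E,\mathscr L)=\bigoplus_u\BC[x_1,\dots,x_{2n}]e_u$. It is generated by the idempotents $e_u$, the Chern classes $x_t$, and the crossings
\begin{equation}\label{eq-cross}
\frac{1-\sigma_t}{x_t-x_{t+1}}e_u\ \ (u_t=u_{t+1}),\qquad
(x_t-x_{t+1})\sigma_te_u\ \ (u_t=qu_{t+1}),\qquad
\sigma_te_u\ \ (\text{otherwise}).
\end{equation}
Products of crossings along chosen reduced expressions form a basis of $Ae_u$ over the polynomials.

A hat denotes completion at the central character $s$, or along the grading. Put $X_te_u=u_te^{x_t}e_u$. Comparing \eqref{eq-T} with \eqref{eq-cross} gives $\wh\CH=\wh A$, as in \cite{BK,Rou}. Under this identification $L_O=L(s,N)$ for $N\in O$ (\cite{KL}, \cite[Chapter 8]{CG}). The normalization is correct because, for a single segment, the increasing word belongs both to the Steinberg character and to the open orbit.

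\subsection{Isotropic flags}
For a $\check G_s$-equivariant complex $\mathscr K$ on $E$, set $M(\mathscr K)=H^\bullet_{\check H_s}(E^+,i^!\mathscr K)$. Up to shifts, the $A$-module $M(\mathscr L)$ is the equivariant Borel--Moore homology of $\bigsqcup_u\wt E_u\times_EE^+$. Adjunction gives an $A$-linear map
\[
\gamma:M(\mathscr L)\longrightarrow H^\bullet_{\check H_s}(E,\mathscr L)=H^\bullet_{\check H_s}\otimes_{H^\bullet_{\check G_s}}H^\bullet_{\check G_s}(E,\mathscr L).
\]
The completions of $H^\bullet_{\check G_s}$ and $H^\bullet_{\check H_s}$ are $\wh Z$ and $\wh Z_0$. So the completed target of $\gamma$ is a lattice in $\wh\CG:=\CG\otimes_K\mathrm{Frac}(\wh Z_0)$. The components of a class in $\wh\CG$ are its restrictions to the $\check T_0$-fixed points, which are the coordinate flags with $N=0$. The component $\check T_0$ corresponds to the isotropic coordinate flags.

\begin{lem}\label{lem-inj}
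The map $\gamma$ is injective.
\end{lem}
\begin{proof}
The torus $\check T_0$ has no fixed point on $E\setminus E^+$, so $\ker\gamma$ is torsion. We show that $M(\mathscr L)$ is free over $H^\bullet_{\check H_s}$.

Every $s$-stable flag is $\check H_s$-conjugate to a coordinate flag. To see this, take a generator $f$ of $F_1$ and the least $j$ with $F_j\not\subset f^\perp$. Choose an eigenvector of $s$ in $F_j$ pairing to $1$ with $f$, and apply induction to the orthogonal complement of these two vectors. The stabilizer of a coordinate flag in $\check H_s$ is the semidirect product of $\check T_0$ and a unipotent group.

Thus $\wt E_u\times_EE^+$ is a finite union of vector bundles over orbits. Each has equivariant Borel--Moore homology $H^\bullet_{\check T_0}$, in even degrees, and this is free over $H^\bullet_{\check H_s}$. The long exact sequences split into short ones, and the claim follows.
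\end{proof}

\begin{defn}
For a symmetric word $u$, let $Y_u\subset\wt E_u$ be the smooth closed subvariety defined by $N\in\fsp$ and $F_t^\perp=F_{2n-t}$. Let $M'\subset M(\mathscr L)$ be the $A$-submodule generated by the classes $[Y_u]$.
\end{defn}

\begin{prop}\label{pro-compare}
There is a surjection of $\wh\CH$-modules $\wh\CM\to\wh{M'}$.
\end{prop}
\begin{proof}
The class $\gamma[Y_u]$ vanishes at non-isotropic flags. At an isotropic coordinate flag it is the Euler class of the normal space of $Y_u$ in $\wt E_u$. The weights of this space come from $\fsp^\perp$. Those in the direction of the flag are the $-\alpha$ with $e^\alpha(u)=1$, and those in the direction of $N$ are the $\alpha$ with $e^\alpha(u)=q^{-1}$, where $\alpha$ runs over the positive short roots. On the component $\check T_0$ we therefore have
\[
\gamma[Y_u]=\pm\prod_{e^\alpha(u)=q^{-1}}\alpha\prod_{e^\alpha(u)=1}\alpha,\qquad
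e_u\kappa=(\text{unit})\prod_{e^\alpha(u)=q^{-1}}\alpha\prod_{e^\alpha(u)=1}\alpha^{-1}.
\]
Let $\Delta\in H^\bullet_{\check H_s}$ be the product of all short roots, of both signs, that are trivial on $s$. Then $\gamma[Y_u]=(\text{unit})\,\Delta\,e_u\kappa$ for symmetric $u$, while $e_u\kappa=0$ for other $u$. By Lemma \ref{lem-inj}, the map $\Delta^{-1}\gamma$ identifies $\wh{M'}$ with $\wh\CH\kappa$. Now apply Lemma \ref{lem-kappa}.
\end{proof}

\subsection{A nonzero germ}
Fix $N\in E^+$ and let $O$ be its $\check G_s$-orbit. The involution of $E$ with fixed space $E^+$ given by the symplectic form preserves $O$. Hence $O$ and $E^+$ are linear subspaces in suitable analytic coordinates at $N$. Their intersection coincides with $\check H_sN$ near $N$, since the tangent spaces agree. In particular, the stalk of $i^!\IC_O$ at $N$ is one-dimensional.

\begin{lem}\label{lem-germ}
There are $0\ne\ell\in L_O$ and $g\in M(\IC_O)$ such that $\ell\otimes g\in M'$ and $g$ has nonzero germ at $N$.
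\end{lem}
\begin{proof}
Complete $N$ to an $\mathfrak{sl}_2$-triple in $\fsp$ whose neutral element $h$ commutes with $s$. The element $s_0=sq^{h/2}$ acts on a segment $[a,b]$ by $q^{(a+b)/2}$. Conjugating in $\Sp_{2n}(\BC)$, we may assume that $s$ and $s_0$ are diagonal, that the entries of $|s_0|$ are non-increasing, and that the entries of $|s|$ are non-decreasing wherever $|s_0|$ is constant. Let $u=s$, viewed as a word.

Let $\check P$ be the standard parabolic subgroup whose blocks are the level sets of $|s_0|$, and let $\mathfrak p$ be its Lie algebra. Consider
\[
p:\wt E_{\check P}=\check G_s\times^{\check P\cap\check G_s}(\mathfrak p\cap E)\longrightarrow E .
\]
This is the usual resolution of $\overline O$, and it is an isomorphism over $O$ (see \cite{Rei}). Indeed, there are no extensions between the segments in one block. For an earlier block $B$ and a later block $B'$, we have $\Ext^1(B',B)=0$, so a general element of $\mathfrak p\cap E$ lies in $O$. We also have $\Hom(B,B')=0$, so its flag is unique. Thus $p$ is birational and equivariant, and $\IC_O$ is a shifted summand of $p_*\BC$ that agrees with it near $N$.

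By our ordering, $\mathfrak p\cap E$ is the space of strictly upper triangular elements of $E$. So $\wt E_u\to\wt E_{\check P}$ is a flag bundle. It restricts to a bundle
\[
Y_u\longrightarrow Y_{\check P}=\check H_s\times^{\check P\cap\check H_s}(\mathfrak p\cap E^+),
\]
whose fibre is the flag variety of the Levi factor of $\check P\cap\check H_s$. Let $f$ be a polynomial in the $x_t$ that restricts to the product of the positive roots of this Levi factor. Then $f\cap[Y_u]$ pushes forward to a nonzero multiple of $[Y_{\check P}]$.

Compose multiplication by $f$, the pushforward $\mathscr L_u\to p_*\BC$, the projection to $\IC_O$, and an inclusion of $\IC_O$ in $\mathscr L$, all up to shifts. This is an element of $A$. It sends $[Y_u]$ to a vector $\ell\otimes g$, where $g$ is a nonzero multiple of the fundamental class of $O\cap E^+$ near $N$.
\end{proof}

\subsection{Microlocalization}
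Let $\Phi=\mu_{E^+}[\mathrm{codim}\,E^+]$ be Sato's microlocalization along $E^+$. It takes complexes on $E$ to conic complexes on $T^*_{E^+}E$. We use the following facts from \cite[Sections 4.3, 5.4 and 10.3]{KS}.
\begin{itemize}
\item[(a)] Up to a fixed shift, $i^!\mathscr K$ is both the restriction of $\Phi(\mathscr K)$ to the zero section and its direct image on $E^+$.
\item[(b)] The support of $\Phi(\mathscr K)$ lies in the singular support of $\mathscr K$. For $\check G_s$-equivariant $\mathscr K$, it therefore lies in $\CZ_s$.
\item[(c)] The functor $\Phi$ preserves perverse sheaves.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $d=\dim\CZ(N)$. By hypothesis, there is a point $\zeta=(N,N')$ near which $\CZ_s$ coincides with $\CZ(N)$. Taking the germ at $\zeta$ and using (a), we get an $A$-linear map
\[
M(\mathscr L)\longrightarrow Q=\bigoplus_jQ^j,\qquad Q^j=\bigoplus_{O'}L_{O'}\otimes\mathscr H^j(\Phi(\IC_{O'}))_\zeta .
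\]
By (b) and (c), each $\Phi(\IC_{O'})$ is perverse, and its support has dimension at most $d$ near $\zeta$. Hence $Q^j=0$ for $j<-d$.

Grade $A$ by the degree of extensions between the perverse sheaves $\IC_{O'}$, ignoring the gradings of the $L_{O'}$. This grading is non-negative, its degree zero part is $\prod_{O'}\End(L_{O'})$, and $Q$ is a graded module. So $Q/Q^{>-d}$ is semisimple, and projection to its $L_O$-isotypic part gives an $A$-linear map
\[
\lambda:M(\mathscr L)\longrightarrow L_O\otimes\mathscr H^{-d}(\Phi(\IC_O))_\zeta .
\]

Near $N$, the complex $\IC_O$ is a shifted constant sheaf on $O$, and both $O$ and $E^+$ are linear. The Fourier--Sato transform of the constant sheaf on a subbundle is a shifted constant sheaf on its annihilator. Thus, over a neighbourhood of $N$, the complex $\Phi(\IC_O)$ is the constant sheaf on $T^*_OE\cap T^*_{E^+}E=\CZ(N)$. By (c) it sits in degree $-d$. Consequently the target of $\lambda$ is $L_O$, and $\lambda(\ell\otimes g)\neq0$ whenever $\ell\ne0$ and $g$ has nonzero germ at $N$.

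By Lemma \ref{lem-germ}, $\lambda$ maps $M'$ onto $L_O=L(s,N)$. Proposition \ref{pro-compare} then gives a nonzero map $\CM\to L(s,N)$, and \eqref{eq-frob} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main1}]
A symplectic structure on a parameter is unique up to isomorphism. So distinct pieces $\CZ(N)$ lie in the conormal bundles of distinct $\check G_s$-orbits. The closures of these conormal bundles are the components of the commuting variety in $T^*E$. In case (1), the point $(N,N')$ therefore lies in the closure of no other piece, and Theorem \ref{main1} applies.

For (2), let $s$ have eigenvalues in $q^\BZ$ and let $N\in E^+$. Let $\fg^+$ and $\fg^-$ be the centralizers of $s$ in $\fsp$ and $\fsp^\perp$, and let $\fg^\pm_N$ be the centralizers of $N$ in them. The fibre of $\CZ(N)$ is the annihilator of $E^++[\fg^-,N]$. Hence
\[
\dim\CZ(N)=\text{const}-(\dim\fg_N^+-\dim\fg_N^-).
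\]
Self-dual segments have odd length here, so they occur with even multiplicity. The parameter is thus $B\oplus B^*$ with its hyperbolic form. In the difference $\dim\fg_N^+-\dim\fg_N^-$, all contributions cancel except those of the invariant bilinear forms on single segments. A segment $[a,b]$ carries such a form exactly when $0\le b\le-a$. The form is then unique up to a scalar and factors through $[-b,b]$. It is symmetric, so it contributes $+1$.

The difference therefore equals $(d_0+c)/2$, where $d_0=\dim\ker(s-1)$ and $c$ is the number of self-dual segments. A piece with $c=0$ has the largest possible dimension, so its closure is a component.
\end{proof}

\section{A computation with intertwiners}\label{sec-comp}

In this section $\fa$ is a negative multisegment of total length $n$, and $s$ is the semisimple part of the parameter of $\fa+\fa^\vee$. We record words by their exponents. Let $r$ be the number of occurrences of $-\frac12$ in $\fa$.

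\begin{defn}\label{def-xi}
On a weight space $L(\fa)_w=e_wL(\fa)$, let $\xi_j$ act as $x_t$, where $t$ is the position of the $j$-th letter $-\frac12$ in $w$. This defines commuting nilpotent operators $\xi_1,\dots,\xi_r$ on $L(\fa)$. Put $\xi=\xi_1$.
\end{defn}

Symmetric polynomials in the $\xi_j$ come from the centre of the completed algebra $\wh\CH_n$.

\subsection{Separating the signs}
For a word $u$, let $u_0$ be the word obtained by moving all positive letters to the left, keeping the order among letters of the same sign. Let $e_0$ be the sum of the idempotents of the words with $u=u_0$. Then $e_0\wh\CH e_0=R'\wh\otimes R$, where $R'$ and $R$ are completions of $\CH_n$ acting on the first and the last $n$ positions.

Let $a_u\in e_{u_0}\wh\CH e_u$ and $b_u\in e_u\wh\CH e_{u_0}$ be the shortest products of crossings that realize this move and its inverse. By the basis recalled in Subsection \ref{subsec-klr},
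\begin{equation}\label{eq-basis}
e_0\wh\CH e_{u_0}\xrightarrow{\ \sim\ }e_0\wh\CH e_u,\ \ h\mapsto ha_u,\qquad\text{and}\qquad e_u\wh\CH e_0=b_u\,e_0\wh\CH e_0 .
\end{equation}

Let $u$ be symmetric, and let $t_1<\dots<t_r$ be the positions of $-\frac12$ in it. The letters $\frac12$ are then at the positions $\bar t_j$. Set
\[
J(u)=\{(i,j):t_i<\bar t_j\},\qquad P_u=\prod_{(i,j)\in J(u),\ i<j}(\xi_i+\xi_j)\in R .
\]
The set $J(u)$ is stable under exchanging $i$ and $j$. Write $m_u=e_um\in\wh\CM$ and $m_0=e_0m$. By \eqref{eq-rel}, $m_u=0$ unless $u$ is symmetric.

\begin{lem}\label{lem-unshuffle}
For symmetric $u$, we have $a_um_u=\varepsilon P_um_{u_0}$, where $\varepsilon$ is an invertible power series in the $x_t$.
\end{lem}
\begin{proof}
If $u\neq u_0$, symmetry provides $t\le n$ such that the $t$-th letter is negative and the next is positive. The crossing at such a place is $\sigma_te_u$, and $c(\alpha_t)$ is a unit at $\sigma_tu$.

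If $t=n$, apply $e_{\sigma_nu}$ to $(T_n+1)m=0$. This gives $\sigma_nm_u=m_{\sigma_nu}$.

If $t<n$, apply $e_{\sigma_tu}$ to $(T_t+1)m=(T_{2n-t}+1)m$. The word $\sigma_tu$ is not symmetric, so we get $c(\alpha_t)\sigma_tm_u=c(\alpha_{2n-t})\sigma_{2n-t}m_{\tau_tu}$. Multiplying by $\sigma_{2n-t}c(\alpha_t)^{-1}e_{\sigma_tu}\in\wh\CH$ gives
\[
\tau_tm_u=c(\alpha_t)^{-1}c(-\alpha_{2n-t})\,m_{\tau_tu}.
\]
The coefficient is a unit unless the two letters are $-\frac12,\frac12$. In that case $t=t_i$ and $t+1=\bar t_j$ with $i\ne j$. The third relation in \eqref{eq-rel} then turns the coefficient into a unit times $\xi_i+\xi_j$. The step removes $(i,j)$ and $(j,i)$ from $J(u)$, and the lemma follows by induction on the length of $a_u$.
\end{proof}

Let $\iota:R'\to R$ be the anti-isomorphism with $T_t\mapsto T_{2n-t}$ and $X_t\mapsto X_{\bar t}^{-1}$. Through $\iota$, we view $R'\wh\otimes R$-modules as $R$-bimodules.

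\begin{lem}\label{lem-bimodule}
The map $h\mapsto hm_0$ is an isomorphism of bimodules $R\cong e_0\wh\CM$. Moreover, $e_0L(\fa+\fa^\vee)\cong\End_\BC(L(\fa))$ as bimodules.
\end{lem}
\begin{proof}
By \eqref{eq-rel} we have $h'm_0=\iota(h')m_0$ for $h'\in R'$, so the map is one of bimodules. It is onto by \eqref{eq-basis} and Lemma \ref{lem-unshuffle}. The algebra $R$ is free over its centre and is generically a matrix algebra, so a nonzero kernel would meet the centre. But no nonzero central element kills the image $e_0\kappa$ of $m_0$ in $\wh\CG$.

The complex $e_0\mathscr L$ is the external product of the analogous complexes for the positive and the negative exponents, extended by zero. Hence $e_0L(\fa+\fa^\vee)=L(\fa^\vee)\otimes L(\fa)$. The first factor is the dual of the second through $\iota$. This is the Hecke algebra form of the fact that inverse transpose takes an irreducible representation to its contragredient.
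\end{proof}

\subsection{The parity criterion}
For a symmetric word $u$ with negative subword $w$, define
\[
Q_u=\prod_{(i,j)\in J(u)}\bigl(\phi\mapsto\xi_i\phi+\phi\,\xi_j\bigr),\qquad\text{an operator on }\End_\BC(L(\fa)_w).
\]

\begin{prop}\label{pro-criterion}
The representation $\pi(\fa+\fa^\vee)$ has a Shalika model if and only if, for every symmetric word $u$, the endomorphism $P_u$ of $L(\fa)_w$ lies in the image of $Q_u$.
\end{prop}
\begin{proof}
Consider the coinduced module $C=\Hom_{e_0\wh\CH e_0}(e_0\wh\CH,\End_\BC(L(\fa)))$. It has no nonzero submodule killed by $e_0$. So $\wh\CH e_0C$ is simple, and it is $L(\fa+\fa^\vee)$ by Lemma \ref{lem-bimodule}.

By \eqref{eq-basis}, the element $a_u$ identifies $e_uC$ with $e_{u_0}C=\End_\BC(L(\fa)_w)$. It identifies $e_uL(\fa+\fa^\vee)$ with the image of $a_ub_u$, and $a_ub_u$ acts as $\pm Q_u$ by \eqref{eq-cross}.

By adjunction, Lemma \ref{lem-bimodule} and Schur's lemma, the space $\Hom(\wh\CM,C)$ is spanned by the map $\varphi$ with $\varphi(m_0)=\mathrm{id}$. A Shalika model thus exists exactly when every $\varphi(m_u)$ lies in $L(\fa+\fa^\vee)$. By Lemma \ref{lem-unshuffle}, $a_u\varphi(m_u)=\varepsilon P_u$. The unit $\varepsilon$ commutes with $Q_u$ and may be dropped.
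\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For a nilpotent operator $\xi$, the equation
\begin{equation}\label{eq-anti}
\xi\phi+\phi\,\xi=\mathrm{id}
\end{equation}
is solvable exactly when all Jordan blocks have even size. Indeed, consider a block with basis $f_1,\dots,f_k$ and $\xi f_j=f_{j-1}$. If $k$ is even, put $\phi f_j=f_{j+1}$ for odd $j$ and $\phi f_j=0$ for even $j$. If $k$ is odd, the operator $\eta$ equal to $\mathrm{diag}(1,-1,\dots,1)$ on this block and to zero on the others anticommutes with $\xi$. Then $\mathrm{Tr}(\eta(\xi\phi+\phi\xi))=0$ for every $\phi$, whereas $\mathrm{Tr}(\eta)=1$.

Write a weight of $L(\fa)$ as $w=(w_1,-\frac12,w_2)$, where $-\frac12$ does not occur in $w_1$. Let $w_j^\vee$ be $w_j$ reversed and negated. The symmetric word
\[
u=(w_2^\vee,\ w_1,\ -\tfrac12,\ \tfrac12,\ w_1^\vee,\ w_2)
\]
has negative subword $w$ and $J(u)=\{(1,1)\}$. For this word, the condition of Proposition \ref{pro-criterion} is the solvability of \eqref{eq-anti} on $L(\fa)_w$. This proves the first assertion.

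Now let $r=2$. The central nilpotent operator $\xi_1+\xi_2$ is zero on $L(\fa)$, so $P_u=0$ if $(1,2)\in J(u)$. Otherwise $J(u)$ is empty or equal to $\{(1,1)\}$. Hence \eqref{eq-anti} is the only condition.
\end{proof}

\subsection{Irreducible products}\label{subsec-products}
Fix $d$, and label the exponent $j-d-\frac12$ by $j\in\{1,\dots,d\}$. Let $\mathbf U$ be the group of upper unitriangular complex matrices of size $d+1$, with entries $g_{ij}$ and Chevalley generators $\mathbf e_j=E_{j,j+1}$. Write $\times$ for induction of Hecke modules.

The Grothendieck ring of finite-dimensional modules with these exponents is the polynomial ring on the segments \cite{Ze}. We identify it with $\BZ[\mathbf U]$ by sending the segment from $i$ to $j$ to $g_{i,j+1}$. For every module $B$ we then have
\begin{equation}\label{eq-char}
\dim B_w=\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}\,[B]\bigl(e^{t_1\mathbf e_{w_1}}\cdots e^{t_n\mathbf e_{w_n}}\bigr).
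\end{equation}
This is clear for segments, and the shuffle formula for the weights of an induced module matches the Leibniz rule.

\begin{prop}\label{pro-product}
Suppose that $L(\fa)=B_1\times B_2\times C$, where $-\frac12$ occurs once in each of $B_1,B_2$ and does not occur in $C$.
\begin{itemize}
\item[(i)] If $B_1\cong B_2$, then $\pi(\fa+\fa^\vee)$ has a Shalika model.
\item[(ii)] If $[B_1]$ and $[B_2]$ are non-proportional irreducible polynomials, then $\pi(\fa+\fa^\vee)$ has no Shalika model.
\end{itemize}
\end{prop}
\begin{proof}
Let $B(z)$ be the twist of $B$ by $x_t\mapsto x_t+z$, defined over $\BC[[z]]$. The operator $\xi$ is central on the simple module $B_j$, so it is zero there. Evaluating the central elements $\xi_1+\xi_2$ and $\xi_1\xi_2$ gives
\begin{equation}\label{eq-quadratic}
(\xi-z_1)(\xi-z_2)=0\qquad\text{on }B_1(z_1)\times B_2(z_2)\times C .
\end{equation}
By Theorem \ref{main2}, a Shalika model exists if and only if $L(\fa)$ is free over $\BC[\xi]/(\xi^2)$.

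(i) We use a renormalized intertwiner, in the manner of \cite{KKKO}. Put $V=B_1(z)\times B_1(-z)\times C$, and let $V^-$ be its twist by $z\mapsto-z$. Both reduce to $L(\fa)$ modulo $z$. Over $\BC((z))$ they are therefore absolutely simple, and they are isomorphic since they have the same character. Scale an isomorphism so that it maps $V$ to $V^-$ and is the identity modulo $z$.

We obtain a Hecke-linear automorphism $\theta$ of $V$ that is semilinear for $z\mapsto-z$ and trivial modulo $z$. Its square is a scalar in $1+z^2\BC[[z^2]]$, so after rescaling $\theta^2=1$. Then $V=V^\theta\oplus zV^\theta$, and $L(\fa)=V^\theta/z^2V^\theta$. By \eqref{eq-quadratic}, $\xi^2=z^2$ on $V^\theta$. So $V^\theta$ is a finitely generated torsion-free $\BC[[\xi]]$-module, hence free. This proves (i).

(ii) Suppose that $L(\fa)$ is free over $\BC[\xi]/(\xi^2)$. Consider a weight space of $B_1(z)\times B_2\times C$, of rank $D$. By \eqref{eq-quadratic}, the ranks of $\xi$ and $\xi-z$ over $\BC((z))$ add up to $D$. Each is at least $D/2$, by reduction modulo $z$. So the eigenvalues $z$ and $0$ of $\xi$ have the same multiplicity. These multiplicities count the shuffles in which the first letter $d$ comes from $B_1$ and from $B_2$, respectively.

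Let $\mathbf U'\subset\mathbf U$ be the subgroup generated by the $e^{t\mathbf e_j}$ with $j<d$. Monomials in the Chevalley generators span the enveloping algebras of $\mathbf U'$ and $\mathbf U$. By \eqref{eq-char}, the equality of the two counts for all words says that
\[
\partial_t\big|_0[B_1](he^{t\mathbf e_d}g)\cdot[B_2](hg)\,[C](hg)
=[B_1](hg)\cdot\partial_t\big|_0[B_2](he^{t\mathbf e_d}g)\cdot[C](hg)
\]
for all $h\in\mathbf U'$ and $g\in\mathbf U$. Now $he^{t\mathbf e_d}g=e^{t\,\mathrm{Ad}(h)\mathbf e_d}hg$, and the vectors $\mathrm{Ad}(h)\mathbf e_d$ span the last column of the Lie algebra. Hence $[B_1]/[B_2]$ does not depend on the entries $g_{i,d+1}$.

So $[B_1]$ divides $[B_2]f$ for some nonzero polynomial $f$ that does not involve these entries. By hypothesis $[B_1]$ must divide $f$. This is impossible, since $[B_1]$ has degree one in the $g_{i,d+1}$.
\end{proof}

\section{Divisibility in a family of irreducible representations}\label{sec-family}

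We keep the notation of Subsection \ref{subsec-products}, with $d=6$. Thus $\sg{ij}$ corresponds to $g_{i,j+1}$, and the label $6$ is the exponent $-\frac12$.

\subsection{Recollection of \cite{KKKO}}
For $k,l\geq1$ with $k+l\le7$, let $R_{kl}\in\BC[\mathbf U]$ be the minor with rows $1,\dots,k$ and columns $l+1,\dots,l+k$. Form the quiver on these pairs $(k,l)$ with arrows
\[
(k,l)\longrightarrow(k-1,l),\qquad(k,l)\longrightarrow(k,l+1),\qquad(k,l)\longrightarrow(k+1,l-1),
\]
and freeze the vertices with $k+l=7$. This is the standard seed of the cluster algebra $\BC[\mathbf U]$ \cite{BFZ,GLS1}. We use two results.
\begin{itemize}
\item Every monomial in the variables of one cluster is the class of a simple module \cite{KKKO}. The theorem is stated there for quiver Hecke algebras, and it applies here by Subsection \ref{subsec-klr}.
\item Every cluster variable is an irreducible element of $\BC[\mathbf U]$ \cite[Theorem 1.3]{GLS2}.
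\end{itemize}

Define the \emph{norm} of a multisegment, or of the corresponding monomial in the $g_{ij}$, to be the sum of the squares of the lengths of its segments. Replacing two linked segments by their union and intersection increases the norm. By \cite{Ze}, the polynomial $[L(\fa)]$ therefore has a unique monomial of least norm, namely $\fa$. So the multisegment of a cluster monomial is the sum of those of its factors. In an exchange relation, the term of smaller norm determines the multisegment of the new variable. The multisegment of $R_{kl}$ consists of the $k$ segments of length $l$ that start at $1,\dots,k$.

\subsection{An infinite sequence of mutations}

\begin{prop}\label{pro-sequence}
There are cluster variables $Y_0,Y_1,Y_2,\dots$ such that any three consecutive ones lie in a common cluster, and such that $Y_{2j}$ and $Y_{2j+1}$ have multisegments $\fa_0+j\fd$ and $\fa_1+j\fd$.
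\end{prop}
\begin{proof}
Mutate successively at the vertices in the first column of the following table. The third column gives the norms of the two terms on the right of the exchange relation. The last column gives the multisegment of the new variable, with brackets omitted.
{\small
\[
\begin{array}{c|l|c|l}
\text{vertex}&\text{exchange relation}&\text{norms}&\text{multisegment}\\ \hline
(1,2)&R_{12}f_1=R_{11}R_{22}+R_{13}R_{21}&9,\,11&11,23\\
(1,3)&R_{13}f_2=R_{11}R_{23}+R_{14}f_1&19,\,21&11,24\\
(2,1)&R_{21}f_3=R_{31}+f_1&3,\,5&33\\
(3,1)&R_{31}f_4=R_{22}R_{41}f_3+R_{32}f_1&13,\,17&12,23,33,44\\
(1,2)&f_1f_5=f_2f_4+R_{23}R_{41}&20,\,22&12,24,33,44\\
(3,3)&R_{33}f_6=R_{24}R_{32}R_{43}+R_{23}R_{34}R_{42}&80,\,82&12,14,23,25,34,46\\
(3,2)&R_{32}f_7=f_3f_6+R_{34}f_4&54,\,58&14,25,33,46\\
(2,3)&R_{23}f_8=R_{22}R_{43}f_5+f_4f_6&59,\,63&12,12,23,24,33,35,44,46\\
(3,3)&f_6f_9=R_{22}R_{42}f_5f_7+R_{24}f_4f_8&81,\,83&12,12,23,24,33,33,44,45
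\end{array}
\]}%
Put $(Y_0,Y_1,Y_2)=(f_4,f_8,f_9)$. Their multisegments are $\fa_0$, $\fa_1$ and $\fa_0+\fd$. In the final quiver, the arrows among them are $Y_0\to Y_1$, $Y_1\to Y_2$ and $Y_0\to Y_2$.

For each of these three vertices, divide the product of its other in-neighbours by the product of its other out-neighbours. The results are
\[
\gamma_0=R_{22}R_{42}R_{43}f_5,\qquad
\gamma_1=\frac{R_{42}f_7}{R_{43}},\qquad
\gamma_2=\frac{R_{24}}{R_{22}R_{42}f_5f_7}.
\]
Now mutate repeatedly at the source of the triangle. As long as $\gamma_0$ has no denominator, one step produces a triangle of the same shape, with coefficients $(\gamma_0\gamma_1,\gamma_0\gamma_2,\gamma_0^{-1})$. The product $\gamma_0\gamma_1\gamma_2=R_{24}R_{42}$ is unchanged, and two steps multiply $\gamma_0$ by it. By induction we obtain cluster variables $Y_t$ with
\[
Y_tY_{t+3}=Y_{t+1}Y_{t+2}+\Gamma_t,
\]
where
\[
\Gamma_0=R_{22}R_{42}R_{43}f_5,\qquad\Gamma_1=R_{22}R_{42}^2f_5f_7,\qquad\Gamma_{t+2}=R_{24}R_{42}\Gamma_t .
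\]

The norms of $\fa_0,\fa_1,\fd$ are $10,41,18$. The norms of $\Gamma_{2j}$ and $\Gamma_{2j+1}$ are $75+48j$ and $97+48j$. If the asserted multisegments are correct up to $Y_{t+2}$, then $Y_{t+1}Y_{t+2}$ has norm $69+18t$, which is less than the norm of $\Gamma_t$. The multisegment of $Y_{t+3}$ is then that of $Y_{t+1}$ plus $\fd$. This completes the induction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $b=j(k+2)+\beta$ with $0\le\beta\le k+1$. Comparing multisegments in Proposition \ref{pro-sequence}, we find that
\[
[L(\fa)]=\begin{cases}
Y_{2j+1}\cdot Y_{2j+1}\cdot Y_{2j}^{\,k-\beta}\,Y_{2j+2}^{\,\beta}&\text{if }\beta\le k,\\[2pt]
Y_{2j+1}\cdot Y_{2j+3}\cdot Y_{2j+2}^{\,k}&\text{if }\beta=k+1.
\end{cases}
\]
Indeed, both expressions are cluster monomials, hence classes of simple modules. In each case $L(\fa)=B_1\times B_2\times C$, with factors corresponding to the three displayed terms. The exponent $-\frac12$ occurs once in $Y_t$ for odd $t$, and does not occur for even $t$.

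If $\beta\le k$, Proposition \ref{pro-product} (i) gives a Shalika model. If $\beta=k+1$, the polynomials $Y_{2j+1}$ and $Y_{2j+3}$ are irreducible and have different monomials of least norm. Proposition \ref{pro-product} (ii) then shows that there is no Shalika model. Finally, $\beta=k+1$ exactly when $k+2$ divides $b+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main3}]
By Theorem \ref{main3}, the set $\{(k,b):k+2\mid b+1\}$ is the preimage of the complement of $\Sigma$ under an affine map. Suppose that $\Sigma$ is semilinear, and let $D$ be a common multiple of the moduli in its definition. Then for each $k$, the corresponding set of $b$ is eventually periodic with period $D$. This fails when $k+2>D$.

The same description shows that divisibility is definable from $+$ and $\Sigma$. The theory of addition and divisibility is undecidable \cite{Rob}.

For the last assertion, put $\pi=\pi(\fm)\otimes\omega$. Determinants of elements of $\RS$ are squares, so $\pi$ has a Shalika model exactly when $\pi(\fm)$ does. By \cite[Theorem 3.1]{Ga}, the space of $\GL_n(F)\times\GL_n(F)$-invariant functionals on $\pi$ is isomorphic to the space of Shalika functionals on the full theta lift $\Theta(\pi^\vee)$ to $G$. The standard $L$-factors of $\pi$ and $\pi^\vee$ have no real pole, since their Frobenius eigenvalues are negative. In particular they have no pole at $\frac12$, so $\Theta(\pi^\vee)$ is irreducible by \cite[Corollary 1.5]{FSX}. It is therefore isomorphic to $\pi$, and the assertion follows.
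\end{proof}

\end{document}
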